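\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title[Non-self-adjoint Jacobi operators with modulated weights]
{Resolvent growth, basis property and spectral transition for
non-self-adjoint Jacobi operators with modulated weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

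\begin{abstract}
The Jacobi operator $J(\alpha)$ of Siegl and \v Stampach has discrete spectrum
for $|\alpha|\neq1$, and its spectrum is $\C$ at the non-real points of the unit
circle. For non-real $\alpha$ with $|\alpha|\neq1$, we determine the norm of the
resolvent in the whole plane up to constant factors, and we find exact
asymptotics for the norms of the eigenprojections. The eigenvectors turn out to
form a basis only for real $\alpha$, even if parentheses are allowed. This
answers a question of Siegl and \v Stampach. We also obtain the exact
logarithmic law by which the resolvent blows up as $|\alpha|\to1$. Finally, the
transition of the essential spectrum is described for complex modulations of an
arbitrary period.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Jacobi operators $J(\alpha)$, $\alpha\in\C$, which
act in $\ell^2(\N)$ by
\[
 (J(\alpha)x)_n=w_{n-1}x_{n-1}+w_nx_{n+1},\qquad
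 w_n=\begin{cases} n, & n \text{ odd},\\ \alpha n, & n\text{ even}.\end{cases}
\]
Let $K(\alpha)$ be the complete elliptic integral of the first kind with
modulus $\alpha$. Siegl and \v Stampach \cite{SS} proved that
\begin{equation}\label{eq:SS}
 \sigma(J(\alpha))=\begin{cases}
 \dfrac{\pi}{2K(\alpha)}(2\Z+1), & |\alpha|<1,\\[2mm]
 \C, & |\alpha|=1,\ \alpha\neq\pm1,
 \end{cases}
\end{equation}
with a complete set of eigenvectors in the first case and purely essential
spectrum in the second. They asked whether the eigenvectors form a Riesz or a
Schauder basis. Numerically computed pseudospectra led them to expect a
negative answer, and they pointed to the asymptotics of the norms of the
eigenprojections as the missing step, see \cite[Sec.~4.4]{SS}. As far as we
know, these problems have not been solved since.

We strengthen \eqref{eq:SS} in two directions. We determine the size of the
resolvent, which settles the problems above. We also show that the transition
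at $|\alpha|=1$ is an instance of a theorem valid for all periods.

For self-adjoint Jacobi operators with periodically modulated entries, the
essential spectrum is well understood by the work of Janas and Naboko
\cite{JN} and of \'Swiderski and Trojan \cite{ST1,ST2}, among others. For
complex entries, the closest general result known to us is due to \'Swiderski
\cite{Sw}. It gives sufficient conditions for a set to lie in the spectrum,
under a bounded variation type hypothesis and when the limiting transfer matrix
is real and elliptic. Sharp results on spectral instability are available
mainly for differential operators. We mention the growth of the
eigenprojections of rotated oscillators \cite{DK,He}, and the semiclassical
resolvent estimates of Dencker, Sj\"ostrand and Zworski \cite{DSZ} and of
Bordeaux Montrieux \cite{BM}. The use of the Schur test and of a rank-one
leading term in Section~\ref{sec:disc} parallels the treatment of $hD_x+g(x)$
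in \cite{BM}, which builds on work of Hager.

In Section~\ref{sec:model}, we show that $J(\alpha)$ is similar, by an explicit
transformation, to a first-order differential operator on the circle. The
exponentials of elliptic integrals that arise there are already present in the
generating functions of Carlitz \cite{Ca}.

Section~\ref{sec:disc} treats non-real $\alpha$ with $|\alpha|<1$.
Theorem~\ref{thm:global} is a two-sided bound for $\|(J(\alpha)-z)^{-1}\|$ on
the entire resolvent set. The growth is exponential precisely on the rays
between the lines $(1\pm\alpha)\R$, and Theorem~\ref{thm:sharp} gives the
leading term there. For the eigenprojections we obtain
\[
 \|Q_N\|=\frac{c_\alpha\,e^{(2N+1)\gamma_\alpha}}{\sqrt{2N+1}}
 \bigl(1+O(N^{-1})\bigr)
\]
with explicit $c_\alpha,\gamma_\alpha>0$, and we show that no grouping of terms
makes the eigenvector expansions converge (Theorems~\ref{thm:proj}
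and~\ref{thm:basis}). Theorem~\ref{thm:log} connects the two lines of
\eqref{eq:SS}: as $\alpha$ tends to a non-real point of the unit circle, the
resolvent norm grows like an explicit multiple of $-\log(1-|\alpha|)$.

In Section~\ref{sec:general}, we allow an arbitrary period, a non-zero
diagonal, and linear or slower growth. Theorem~\ref{thm:ess} identifies the
essential spectrum for every complex limiting transfer matrix, the critical
cases included. In particular, it tells exactly when the essential spectrum is
the whole plane. Section~\ref{sec:outside} carries the results of
Section~\ref{sec:disc} over to $|\alpha|>1$, and the appendix computes the norm
of an auxiliary integral operator.

\section{A differential model of $J(\alpha)$}\label{sec:model}

A Jacobi operator is always understood as the closure of its restriction to
finitely supported sequences. Conjugations by $\diag(1,-1,1,-1,\dots)$ and
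$\diag(1,1,-1,-1,\dots)$ give the unitary equivalences
\begin{equation}\label{eq:sym}
 J(\alpha)\cong-J(\alpha)\cong J(-\alpha).
\end{equation}

Let $|\alpha|<1$ and write $K=K(\alpha)$. With principal square roots, put
\[
 A(t)=\sqrt{1-\alpha e^{\ii t}},\quad B(t)=A(-t),\quad \omega=AB,\quad
 \xi(t)=\frac12\int_0^t\frac{\dd s}{\omega(s)},\qquad t\in\R.
\]
Then $\omega^2=1+\alpha^2-2\alpha\cos t$ and $\Re\omega>0$. The function
$\omega$ is even and $\xi$ is odd. Multiplying the binomial series of $1/A$ and
$1/B$, we find
\begin{equation}\label{eq:K}
 \xi(\pi)=\frac\pi2\sum_{k\ge0}\binom{-1/2}{k}^{2}\alpha^{2k}=K,\qquad
 \xi(t+2\pi)=\xi(t)+2K.
\end{equation}

Functions in $L^2=L^2(-\pi,\pi)$ are extended to $\R$ by $f(t+2\pi)=-f(t)$, and
$\mathcal H^1$ consists of those whose extension is in
$H^1_{\mathrm{loc}}(\R)$. Let $(Pf)(t)=f(-t)$. The operator
$W=(I-\ii P)/\sqrt2$ is unitary and commutes with multiplication by $\omega$.
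We define a unitary map $U:\ell^2(\N)\to L^2$ by $Ue_n=\phi_n/\sqrt{2\pi}$,
where
\[
 \phi_{2k+1}=(-1)^ke^{\ii(k+1/2)t},\qquad
 \phi_{2k+2}=\ii(-1)^ke^{-\ii(k+1/2)t},\qquad k\ge0.
\]

\begin{prop}\label{prop:model}
Let $|\alpha|<1$ and let $Tf=-2\ii\omega f'$ with domain $\mathcal H^1$. Then
\[
 UJ(\alpha)U^{-1}=(WB)^{-1}\,T\,(WB).
\]
\end{prop}

\begin{proof}
Put $\mathcal Mf=-2A\,(A\,Pf)'$ for $f\in\mathcal H^1$. Since $A$ is smooth and
has no zeros, the graph norm of $\mathcal M$ is equivalent to the $H^1$ norm.
Hence $\mathcal M$ is closed and the $\phi_n$ span a core. For $\nu\in\R$, the
differential expression gives
\begin{equation}\label{eq:Mexp}
 \mathcal Me^{\ii\nu t}
 =2\ii\nu e^{-\ii\nu t}-\ii\alpha(2\nu-1)e^{\ii(1-\nu)t}.
\end{equation}
With $\nu=\pm(k+1/2)$, this reads
$\mathcal M\phi_n=w_{n-1}\phi_{n-1}+w_n\phi_{n+1}$. Therefore
$UJ(\alpha)U^{-1}=\mathcal M$.

The operators $B^{\pm1}$ and $W^{\pm1}$ preserve $\mathcal H^1$. Since
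$PB^{-1}=A^{-1}P$, we have $B\mathcal MB^{-1}=-2\omega\partial_tP$. Finally,
$P\partial_t=-\partial_tP$ implies $W\partial_tP=\ii\partial_tW$.
\end{proof}

\begin{cor}\label{cor:res}
If $|\alpha|<1$ and $\cos Kz\neq0$, then $T-z$ is invertible and
\begin{equation}\label{eq:resT}
 ((T-z)^{-1}f)(t)=\frac{\ii}{4\cos Kz}\int_{t-2\pi}^{t}
 e^{\ii z(\xi(t)-\xi(s)-K)}\frac{f(s)}{\omega(s)}\dd s.
\end{equation}
Consequently,
\begin{equation}\label{eq:resJ}
 U(J(\alpha)-z)^{-1}U^{-1}=B^{-1}W^{-1}\mathcal G\,WA^{-1},
\end{equation}
where $\mathcal G$ is the integral operator on $L^2(-\pi,\pi)$ with the kernel
\begin{equation}\label{eq:g}
 g(t,s)=\frac{\ii\sgn(t-s)}{4\cos Kz}\,
 e^{\ii z(\xi(t)-\xi(s)-K\sgn(t-s))}.
\end{equation}
\end{cor}

\begin{proof}
The equation $(T-z)h=f$ means $(e^{-\ii z\xi}h)'=\ii\xi'e^{-\ii z\xi}f$.
Integration over $(t-2\pi,t)$, together with \eqref{eq:K} and antiperiodicity,
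shows that $h$ must be given by \eqref{eq:resT}. Conversely, this formula
defines a solution in $\mathcal H^1$. Thus $(T-z)^{-1}=\mathcal G\omega^{-1}$,
and \eqref{eq:resJ} follows from $\omega^{-1}WB=WA^{-1}$.
\end{proof}

The poles of \eqref{eq:resT} are simple and lie at $\lambda_N=(2N+1)\pi/(2K)$,
$N\in\Z$, which recovers the first line of \eqref{eq:SS}. Taking residues, we
see that the eigenprojection $Q_N$ of $J(\alpha)$ corresponds under the
similarity to
\begin{equation}\label{eq:QT}
 \Pi_Nf=\frac{e^{\ii\lambda_N\xi}}{2K}
 \int_{-\pi}^{\pi}e^{-\ii\lambda_N\xi(s)}f(s)\xi'(s)\dd s.
\end{equation}

\section{The case $|\alpha|<1$}\label{sec:disc}

For real $\alpha$, the operator $J(\alpha)$ is self-adjoint. In view of
\eqref{eq:sym}, we assume throughout this section that
\[
 |\alpha|<1,\qquad \Im\alpha>0.
\]
The constants in the relations $\lesssim$, $\gtrsim$ and $\asymp$ depend on
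$\alpha$ only.

\subsection{Preliminaries}

Let $\vartheta=\arg\omega$ and $\kappa=(1-|\alpha|^2)\Im\alpha>0$. Then
\begin{equation}\label{eq:arg}
 \vartheta'(t)=\Im\frac{\alpha\sin t}{\omega(t)^2}
 =\frac{\kappa\sin t}{|\omega(t)|^4},\qquad\text{so}\qquad
 |\vartheta(t)-\vartheta(s)|\asymp|\cos t-\cos s|.
\end{equation}
On $[0,\pi]$, the function $\vartheta$ increases strictly from
$\theta_-=\arg(1-\alpha)$ to $\theta_+=\arg(1+\alpha)$. We have
$\theta_+-\theta_-<\pi/2$, because $(1+\alpha)/(1-\alpha)$ has positive real
part. Define
\[
 \Sigma=\{re^{\ii\theta}: r\in\R,\ \theta_-\le\theta\le\theta_+\},\qquad
 H(z)=\frac12\int_0^\pi\Bigl|\Im\frac{z}{\omega(t)}\Bigr|\dd t.
\]

The set $\Sigma$, the function $H$ and the resolvent norm are invariant under
$z\mapsto-z$. So it suffices to consider $z=re^{\ii\theta}$ with $r\ge0$ and
$|\theta-(\theta_-+\theta_+)/2|\le\pi/2$. For such $\theta$, let
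$\tau\in[0,\pi]$ be the point at which $\vartheta$ is closest to $\theta$, and
put
\[
 \eta=|\theta-\vartheta(\tau)|,\qquad
 \varphi(t)=\Im\bigl(e^{\ii\theta}\xi(t)\bigr),\qquad
 \delta(t)=\dist\bigl(t,\{\pm\tau\}+2\pi\Z\bigr).
\]

\begin{lem}\label{lem:phase}
The derivative $\varphi'$ is positive on $(-\tau,\tau)$ and negative on
$(\tau,2\pi-\tau)$, and
\begin{equation}\label{eq:phi1}
 |\varphi'(t)|\asymp\eta+\delta(t)\sin\tau+\delta(t)^2.
\end{equation}
For every interval $I$ of length $l\le2\pi$,
\begin{equation}\label{eq:phi2}
 \int_I|\varphi'|\gtrsim\eta l+l^2\sin\tau+l^3.
\end{equation}
\end{lem}

\begin{proof}
We have $\varphi'=\sin(\theta-\vartheta)/(2|\omega|)$ and
$|\theta-\vartheta(t)|=\eta+|\vartheta(\tau)-\vartheta(t)|<3\pi/4$. This gives
the signs and, by \eqref{eq:arg}, $|\varphi'(t)|\asymp\eta+|\cos t-\cos\tau|$.
By evenness and periodicity we may take $t\in[0,\pi]$, so that
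$\delta=|t-\tau|$. Then
$|\cos t-\cos\tau|=2\sin\frac\delta2\sin\frac{t+\tau}2$ and
\[
 \max\Bigl\{\sin\frac\delta2,\ \frac{\sin\tau}2\Bigr\}
 \le\sin\frac{t+\tau}2\le\sin\tau+\frac\delta2 .
\]
This proves \eqref{eq:phi1}. The part of $I$ where $\delta<l/8$ has measure at
most $l/2$, and \eqref{eq:phi2} follows.
\end{proof}

By the lemma,
\begin{equation}\label{eq:H}
 H(z)=r\int_0^\pi|\varphi'|=r\bigl(2\varphi(\tau)-\varphi(\pi)\bigr).
\end{equation}
Since $\varphi(2\pi-\tau)=2\varphi(\pi)-\varphi(\tau)$, the exponential in
\eqref{eq:resT} has modulus $e^{H(z)-rE(t,s)}$, where, for $s\le t\le s+2\pi$,
\begin{equation}\label{eq:E}
\begin{aligned}
 E(t,s)&=\varphi(t)-\varphi(2\pi-\tau)+\varphi(\tau)-\varphi(s)\\
 &=\int_s^t(\varphi')_++\int_t^{s+2\pi}(\varphi')_-\ \ge0 .
\end{aligned}
\end{equation}
Here $(\cdot)_\pm$ are the positive and negative parts. The second equality
holds because $\varphi(\tau)-\varphi(2\pi-\tau)$ is the integral of
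$(\varphi')_-$ over a period.

\subsection{The norm of the resolvent}

Let $d(z)=\dist(z,\partial\Sigma)$ and
\[
 \varrho(z)=1+|z|^{1/3}+\begin{cases}
 (|z|\,d(z))^{1/4}, & z\in\Sigma,\\ d(z), & z\notin\Sigma.\end{cases}
\]

\begin{thm}\label{thm:global}
For all $z\in\C$ with $\cos Kz\neq0$,
\[
 \|(J(\alpha)-z)^{-1}\|\asymp\frac{e^{H(z)}}{\varrho(z)\,|\cos Kz|}.
\]
\end{thm}

\begin{proof}
Put $\varrho_0=1+r^{1/3}+(r\sin\tau)^{1/2}+r\eta$. If
$\theta\notin[\theta_-,\theta_+]$, then $\sin\tau=0$ and
$d(z)=r\sin\eta\asymp r\eta$. Otherwise $\eta=0$, and \eqref{eq:arg} gives
$r\sin^2\tau\asymp r(\theta-\theta_-)(\theta_+-\theta)\asymp d(z)$. Hence
$\varrho_0\asymp\varrho(z)$. By Proposition~\ref{prop:model} and
\eqref{eq:resT}, it remains to show $\|R\|\asymp1/\varrho_0$ for
\[
 (Rf)(t)=e^{-H(z)}\int_{t-2\pi}^te^{\ii z(\xi(t)-\xi(s)-K)}f(s)\dd s .
\]
The kernel of $R$ has modulus $e^{-rE(t,s)}$.

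For fixed $t$, the function $E(t,\cdot)$ is non-negative and has the derivative
$-\varphi'$. So $(t-2\pi,t)$ splits into at most three intervals on which it is
monotone. On each of them, \eqref{eq:phi2} gives
$E\ge c(\eta l+l^2\sin\tau+l^3)$, where $l$ is the distance from the endpoint
at which $E$ is smallest. Therefore
\[
 \int_{t-2\pi}^te^{-rE(t,s)}\dd s
 \le3\int_0^{2\pi}e^{-cr(\eta l+l^2\sin\tau+l^3)}\dd l
 \lesssim\frac1{\varrho_0}.
\]
The same argument bounds the integral over $t\in(s,s+2\pi)$ for fixed $s$. The
Schur test on $\R/2\pi\Z$ yields $\|R\|\lesssim1/\varrho_0$.

For the lower bound, take an open interval $I\subset(0,\pi)$ of length
$l=1/\varrho_0\le1$ with $\tau$ as an endpoint. If $s\in I$ and $t\in2\pi-I$,
then $0<t-s<2\pi$, and \eqref{eq:E} and \eqref{eq:phi1} give
\[
 rE(t,s)\le2r\int_I|\varphi'|\lesssim r(\eta l+l^2\sin\tau+l^3)\le3 .
\]
On $(2\pi-I)\times I$, the kernel is thus bounded below in modulus, and it is a
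function of $t$ times a function of $s$. The corresponding compression of $R$
has rank one and norm $\gtrsim l$.
\end{proof}

By \eqref{eq:K}, $H(z)\ge|\Im Kz|$, with strict inequality exactly in the
interior of $\Sigma$. This interior contains the eigenvalues, since
$K=\frac12\int_0^\pi|\omega|^{-1}e^{-\ii\vartheta}\dd t$ implies
\[
 \theta_*:=-\arg K\in(\theta_-,\theta_+).
\]
So the resolvent grows exponentially along the rays inside $\Sigma$. It decays
like $|z|^{-1/3}$ along $\partial\Sigma$, and like $|z|^{-1}$ along all other
rays. Inside $\Sigma$, the leading term can be found exactly.

\begin{thm}\label{thm:sharp}
Let $z=re^{\ii\theta}$ with $\cos Kz\ne0$. As $r\to\infty$,
\[
 \|(J(\alpha)-z)^{-1}\|
 =\frac{C(\theta)}{\sqrt r}\,\frac{e^{H(z)}}{|\cos Kz|}
 \bigl(1+O(r^{-1})\bigr),
\]
uniformly for $\theta$ in compact subsets of $(\theta_-,\theta_+)$. Here
\[
 C(\theta)=\frac{|1-\alpha e^{\ii\tau}|+|1-\alpha e^{-\ii\tau}|}{8}
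 \sqrt{\frac{2\pi|\omega(\tau)|}{\kappa\sin\tau}},
\]
and $\tau\in(0,\pi)$ is the solution of $\arg\omega(\tau)=\theta$.
\end{thm}

\begin{proof}
Choose $\varepsilon>0$ such that
$I=[\tau-\varepsilon,\tau+\varepsilon]\subset(0,\pi)$ for all $\theta$ in the
given compact set. By \eqref{eq:E}, $E(t,s)=0$ only if $\varphi'\le0$ on
$(s,t)$ and $\varphi'\ge0$ on $(t,s+2\pi)$. This forces
$(t,s)\equiv(-\tau,\tau)$ modulo $2\pi$. By compactness, there is $c>0$ such
that
\[
 |g(t,s)|\le\frac{e^{H(z)-cr}}{|\cos Kz|},\qquad
 (t,s)\in(-\pi,\pi)^2\setminus((-I)\times I).
\]
The contribution of this part of the kernel to \eqref{eq:resJ} is absorbed by
the asserted error term. The remaining part is
\[
 \frac{-\ii e^{\ii Kz}}{4\cos Kz}\,y(-t)\,y(s),\qquad
 y=\mathbf 1_I\,e^{-\ii z\xi}.
\]
We have $W^{-1}P=\ii W$, and $W$ is symmetric for the bilinear form $\int fh$.
Hence this part contributes to \eqref{eq:resJ} a rank-one operator of norm
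\[
 \frac{e^{-r\varphi(\pi)}}{4|\cos Kz|}\,\|B^{-1}Wy\|\,\|A^{-1}Wy\|.
\]
The supports of $y$ and $Py$ are disjoint, so
\[
 \|B^{-1}Wy\|^2=\|A^{-1}Wy\|^2
 =\frac12\int_I\frac{|A|^2+|B|^2}{|\omega|^2}\,e^{2r\varphi}\dd t .
\]
On $I$, the function $\varphi$ has its only maximum at $\tau$, and
$\varphi''(\tau)=-\kappa\sin\tau/(2|\omega(\tau)|^5)$ by \eqref{eq:arg}.
Laplace's method shows that the last expression equals
\[
 \frac{|A(\tau)|^2+|B(\tau)|^2}{2|\omega(\tau)|^2}
 \sqrt{\frac{\pi}{r|\varphi''(\tau)|}}\;e^{2r\varphi(\tau)}
 \bigl(1+O(r^{-1})\bigr),
\]
uniformly in $\theta$. The claim now follows from \eqref{eq:H}.
\end{proof}

\subsection{Eigenprojections and the basis property}

By \eqref{eq:sym}, $\|Q_{-N-1}\|=\|Q_N\|$, so we let $N\to+\infty$.

\begin{thm}\label{thm:proj}
We have
\[
 \|Q_N\|=\frac{c_\alpha\,e^{(2N+1)\gamma_\alpha}}{\sqrt{2N+1}}
 \bigl(1+O(N^{-1})\bigr),
\]
where
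\[
 c_\alpha=C(\theta_*)\sqrt{\frac{2}{\pi|K|}},\qquad
 \gamma_\alpha=\frac\pi4\int_0^\pi
 \Bigl|\Im\frac1{K\sqrt{1+\alpha^2-2\alpha\cos t}}\Bigr|\dd t>0 .
\]
\end{thm}

\begin{proof}
The poles are simple, so
$\|Q_N\|=\lim_{z\to\lambda_N}|z-\lambda_N|\,\|(J(\alpha)-z)^{-1}\|$. The error
term in Theorem~\ref{thm:sharp} is uniform up to the eigenvalues. It remains to
use $\arg\lambda_N=\theta_*$, $H(\lambda_N)=(2N+1)\gamma_\alpha$ and
$|z-\lambda_N|/|\cos Kz|\to1/|K|$. The number $\gamma_\alpha$ is positive
because $\vartheta$ is not constant.
\end{proof}

For example, if $\alpha=\ii b$ with $0<b<1$, the spectrum is real. In this case
$\tau=\pi/2$ and $c_\alpha=\frac12(bK)^{-1/2}(1-b^2)^{-1/4}$.

Theorem~\ref{thm:proj} already excludes a Schauder basis. It does not exclude
cancellations within groups of eigenprojections. The eigenvectors are said to
form a \emph{basis with parentheses} if there are finite sets
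$F_1\subset F_2\subset\cdots$ with union $\Z$ such that
$\sum_{j\in F_n}Q_j\to I$ strongly. A Schauder basis, in any order, is a
special case.

\begin{thm}\label{thm:basis}
Let $F\subset\Z$ be finite and non-empty, and let $N\ge0$ be defined by
$\max_{j\in F}|\lambda_j|=|\lambda_N|$. Then
\[
 \Bigl\|\sum_{j\in F}Q_j\Bigr\|\gtrsim(N+1)^{-1/4}e^{\gamma_\alpha N}.
\]
In particular, the eigenvectors of $J(\alpha)$ do not form a Riesz basis, a
Schauder basis, or a basis with parentheses.
\end{thm}

\begin{proof}
By \eqref{eq:sym}, we may assume that $N=\max F$. By
Proposition~\ref{prop:model}, we may replace $Q_j$ by $\Pi_j$.

Put $\zeta(t)=e^{\ii\pi\xi(t)/K}$. Since $|\vartheta-\theta_*|<\pi/2$, we have
$\Re(\xi'/K)>0$. Hence $\arg\zeta$ increases strictly, by $2\pi$ over a period,
and $\zeta$ traces a smooth Jordan curve $\Gamma$ around $0$. Let $\Psi$ map
the interior $\Omega$ of $\Gamma$ conformally onto the unit disc, with
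$\Psi(0)=0$ and $c=\Psi'(0)>0$. By Carath\'eodory's theorem, $\Psi$ is
continuous on $\overline\Omega$, and $|\Psi|=1$ on $\Gamma$.

We claim that $c\ge1$. The Taylor series of $\Psi^{-1}$ shows that the area of
$\Omega$ is at least $\pi c^{-2}$. Next, $\zeta(-t)=1/\zeta(t)$, so
$w\mapsto1/\Psi^{-1}(1/w)=cw+O(1)$ maps $\{|w|>1\}$ conformally onto the
exterior of $\Gamma$. By the area theorem, the area of $\Omega$ is at most
$\pi c^2$. This proves the claim.

Let $f=e^{\ii\lambda_0\xi}\,\Psi(\zeta)^N$. Its norm does not depend on $N$.
Since $e^{\ii\lambda_j\xi}=e^{\ii\lambda_0\xi}\zeta^j$, formula \eqref{eq:QT}
becomes
\[
 \Pi_jf=\frac{e^{\ii\lambda_j\xi}}{2\pi\ii}
 \oint_\Gamma\frac{\Psi(\zeta)^N}{\zeta^{j+1}}\dd\zeta .
\]
This vanishes for all $j<N$, and so
$\sum_{j\in F}\Pi_jf=c^Ne^{\ii\lambda_N\xi}$. For $\theta=\theta_*$ we have
$\varphi(\pi)=0$. Using the oddness of $\varphi$, then $\varphi'(\tau)=0$ and
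\eqref{eq:H}, we get
\[
 \|e^{\ii\lambda_N\xi}\|^2=\int_{-\pi}^{\pi}e^{2|\lambda_N|\varphi}\dd t
 \gtrsim(N+1)^{-1/2}e^{H(\lambda_N)} .
\]
This proves the estimate. The last assertion follows from the uniform
boundedness principle.
\end{proof}

\subsection{The limit $|\alpha|\to1$}

When $\alpha$ tends to a non-real point of the unit circle, the eigenvalues
converge to a discrete set. They give no sign that the limiting operator has
spectrum $\C$. The resolvent norm, however, diverges at every point. Below,
$\arccot$ takes values in $(0,\pi/2]$.

\begin{thm}\label{thm:log}
Let $|\alpha_0|=1$, $\alpha_0\neq\pm1$, and $K_0=K(\alpha_0)$. If
$\cos K_0z\neq0$, then
\[
 \lim_{\substack{\alpha\to\alpha_0\\ |\alpha|<1}}
 \frac{\|(J(\alpha)-z)^{-1}\|}{-\log(1-|\alpha|)}=\frac1{2\arccot|m|},
 \qquad m=\frac{\sin(\overline{\alpha_0K_0}\,z)}{\cos(K_0z)} .
\]
\end{thm}

\begin{proof}
By \eqref{eq:sym}, we may assume that $\alpha_0=e^{\ii t_0}$ with $0<t_0<\pi$.
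Let $\omega_0$ and $\xi_0$ be the functions $\omega$ and $\xi$ for the
parameter $\alpha_0$. We have
\[
 |1-\alpha e^{\pm\ii t}|
 \ge2|\alpha|^{1/2}\Bigl|\sin\frac{t\pm\arg\alpha}2\Bigr|,
\]
and the points $\pm t_0$ are distinct modulo $2\pi$. Hence $1/\omega$ stays
bounded in $L^{3/2}$ as $\alpha\to\alpha_0$. It converges almost everywhere,
and therefore in $L^1$. Thus $\xi\to\xi_0$ uniformly on $[-\pi,\pi]$, and
$\xi_0(\pi)=K_0$.

From $\omega_0^2=2\alpha_0(\cos t_0-\cos t)$ we obtain
$\overline{\alpha_0/\omega_0}=\sgn(t-t_0)/\omega_0$ on $(0,\pi)$. Integration
gives
\begin{equation}\label{eq:conjK}
 K_0-2\xi_0(t_0)=\overline{\alpha_0K_0}.
\end{equation}

Multiply \eqref{eq:resJ} from the right by the unitary operator $P$. The result
is $B^{-1}(W^{-1}\mathcal GWP)B^{-1}$, and the middle factor has the kernel
\[
 k(t,s)=\tfrac12\bigl[g(t,-s)+g(-t,s)-\ii g(t,s)+\ii g(-t,-s)\bigr].
\]
This kernel is bounded uniformly for $\alpha$ near $\alpha_0$. As
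$(\alpha,t,s)\to(\alpha_0,t_0,t_0)$ with $t\neq s$, formulas \eqref{eq:g} and
\eqref{eq:conjK} give
\[
 g(t,-s)+g(-t,s)=\frac m2+o(1),\qquad
 g(\pm t,\pm s)=\frac{\tan K_0z\pm\ii\sgn(t-s)}4+o(1).
\]
Therefore $k(t,s)=k_0(t,s)+o(1)$, where $k_0(t,s)=\frac14(m+\sgn(t-s))$.

By \eqref{eq:K} for the modulus $|\alpha|$,
\[
 \Lambda:=\int_{-\pi}^{\pi}|B|^{-2}\dd t=4K(|\alpha|)\sim-2\log(1-|\alpha|).
\]
Outside any neighborhood of $t_0$, the function $|B|^{-2}$ stays bounded. So
the probability measures $\mathrm d\nu=\Lambda^{-1}|B|^{-2}\dd t$ concentrate
at $t_0$, and $k-k_0\to0$ in the norm of $L^2(\nu\otimes\nu)$.

Now $\|(J(\alpha)-z)^{-1}\|$ equals $\Lambda$ times the norm of the operator
with kernel $k$ on $L^2(\nu)$. Replacing $k$ by $k_0$ changes the latter norm
by $o(1)$. The increasing substitution $x=\nu((-\pi,t))$ turns the operator
with kernel $k_0$ into $\frac14V_m$, with $V_m$ as in Lemma~\ref{lem:V} of the
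appendix. Since $\|V_m\|=1/\arccot|m|$, the theorem follows.
\end{proof}

\section{General periodic modulations}\label{sec:general}

\subsection{Transfer matrices}

Let $p\in\N$, and let $a_k>0$ satisfy
\[
 a_k\to\infty,\qquad a_{k+1}-a_k\to\ell\in[0,\infty).
\]
We consider the Jacobi operator $(Jx)_n=w_{n-1}x_{n-1}+b_nx_n+w_nx_{n+1}$ with
complex entries such that, for $j=1,\dots,p$ and $k\to\infty$,
\begin{equation}\label{eq:class}
 w_{kp+j}=\hat w_ja_k+w_j'+o(1),\qquad b_{kp+j}=\hat b_ja_k+b_j'+o(1).
\end{equation}
Here $\hat w_j,w_j',\hat b_j,b_j'\in\C$ and $\hat w_j\neq0$. As in \cite{SS},
we use the essential spectrum $\sigma_{e2}$. A point $z$ belongs to it if and
only if there are unit vectors $x^{(m)}$ in the domain of $J$ with
$x^{(m)}\to0$ weakly and $(J-z)x^{(m)}\to0$, see \cite[Thm.~IX.1.3]{EE}.

For large $k$, put
\[
 X_k(z)=L_{kp+p}\cdots L_{kp+1},\qquad
 L_n=\begin{pmatrix}0&1\\-w_{n-1}/w_n&(z-b_n)/w_n\end{pmatrix}.
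\]
Let $\hat X(z)$ be the same product for the $p$-periodic entries $\hat w_j$,
$\hat b_j$, and let $X=\hat X(0)$. Expanding each factor by \eqref{eq:class},
we obtain
\begin{equation}\label{eq:Y}
 X_k(z)=X+\frac1{a_k}\Bigl(Y(z)-\frac\ell2X\Bigr)+o(a_k^{-1}).
\end{equation}
This formula defines the matrix $Y(z)$, and $Y(z)=Y(0)+z\hat X'(0)$. Since
$\det X_k=w_{kp}/w_{kp+p}=1-\ell/a_k+o(a_k^{-1})$, we have
\begin{equation}\label{eq:trace}
 \det X=1,\qquad \tr\bigl(X^{-1}Y(z)\bigr)=0.
\end{equation}

A family $y=y^{(m)}$ of finitely supported sequences is called \emph{escaping}
if the smallest index in the support tends to infinity with $m$. For such
families, $o(1)$ denotes a term whose $\ell^2$ norm tends to zero. We call a
sequence $(Z_k)$ of $2\times2$ matrices \emph{singular} if there is an escaping
family of unit vectors $y\in\ell^2(\N;\C^2)$ with
\[
 a_k(y_{k+1}-Z_ky_k)=o(1).
\]
This property is unaffected by adding matrices of size $o(a_k^{-1})$ to $Z_k$.
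It is also unaffected by the substitution
\begin{equation}\label{eq:gauge}
 Z_k\mapsto G_{k+1}^{-1}Z_kG_k,\qquad
 \text{where $G_k$ and $G_k^{-1}$ are bounded for large $k$}.
\end{equation}

\begin{lem}\label{lem:sing}
A point $z$ belongs to $\sigma_{e2}(J)$ if and only if $(X_k(z))$ is singular.
\end{lem}

\begin{proof}
Let $z\in\sigma_{e2}(J)$. The vectors $x^{(m)}$ can be taken finitely
supported, since such vectors form a core. By weak convergence, deleting any
fixed number of initial entries changes $x^{(m)}$ and $Jx^{(m)}$ by $o(1)$. A
diagonal argument thus gives an escaping family of unit vectors $x$ with
$f=(J-z)x=o(1)$. Put $y_k=(x_{kp},x_{kp+1})^T$. From
\[
 (x_n,x_{n+1})^T=L_n(x_{n-1},x_n)^T+(0,f_n/w_n)^T
\]
and the boundedness of $L_n$, we get $a_k(y_{k+1}-X_ky_k)=o(1)$ and
$\|x\|\le C(\|y\|+\|f\|)$. Hence $(X_k)$ is singular.

Conversely, let $y$ be an escaping family of unit vectors such that
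$r_k=y_{k+1}-X_ky_k$ satisfies $a_kr_k=o(1)$. Let $x^{[k]}$ solve the
homogeneous recurrence with $(x^{[k]}_{kp},x^{[k]}_{kp+1})^T=y_k$, and put
$x_n=x_n^{[k]}$ for $kp<n\le kp+p$. Then
\[
 |x_{kp}-x^{[k]}_{kp}|\le|r_{k-1}|,\qquad
 |x_{kp+p+1}-x^{[k]}_{kp+p+1}|\le|r_k|.
\]
Hence $(J-z)x=o(1)$ and $1\le\sqrt2\,\|x\|+\|r\|$. The family $x/\|x\|$ is
escaping, so it tends to zero weakly.
\end{proof}

\subsection{Two normal forms}

We write $(\nabla y)_k=y_{k+1}-y_k$, denote multiplication by $a_k$ by $a$, and
fix a non-zero $\chi\in C_c^\infty(1,2)$.

\begin{lem}\label{lem:ell}
Let $M$ be a $2\times2$ matrix. The sequence $Z_k=I+(M-\ell/2)/a_k$ is singular
if and only if $M$ has an eigenvalue in $\ii\R$.
\end{lem}

\begin{proof}
Suppose that $(Z_k)$ is singular. We may assume that $M$ is upper triangular.
Take the last component of $y$ whose norm does not tend to zero, pass to a
subsequence, and normalize. This gives scalar unit vectors $u$ with
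$a\nabla u=(\mu-\ell/2)u+o(1)$, where $\mu$ is an eigenvalue of $M$. In
particular, $\nabla u=o(1)$. Summation by parts gives
\[
 \Re\sum_k(\overline{u_{k+1}}+\overline{u_k})\,a_k(\nabla u)_k
 =-\sum_k(a_k-a_{k-1})|u_k|^2 .
\]
The left side tends to $2\Re\mu-\ell$ and the right side to $-\ell$. Hence
$\Re\mu=0$.

Conversely, let $Mv=\mu v$ with $\mu\in\ii\R$ and $|v|=1$. Put
$s_k=\sum_{j<k}1/a_j$; this tends to infinity because $a_k=O(k)$. The numbers
$u_k=a_k^{-1/2}e^{\mu s_k}$ satisfy $a_k(u_{k+1}/u_k-1)\to\mu-\ell/2$. Let
$y_k=u_k\chi(s_k/m)v$. Comparison with a Riemann sum gives
$\|y\|^2\sim m\int|\chi|^2$. Up to a term of norm $o(\|y\|)$, the sequence
$a_k(y_{k+1}-Z_ky_k)$ equals
\[
 a_ku_{k+1}\bigl(\chi(s_{k+1}/m)-\chi(s_k/m)\bigr)v .
\]
These entries are $O(|u_{k+1}|/m)$ and vanish for $s_k\ge2m$, so the norm is
$O(m^{-1/2})$. Hence $(Z_k)$ is singular.
\end{proof}

\begin{lem}\label{lem:par}
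The sequence
$Z_k=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)+M/a_k$ is
singular if and only if $M_{21}\in(-\infty,0]$.
\end{lem}

\begin{proof}
For $y=(u,v)^T$, the condition of singularity reads
\begin{equation}\label{eq:sys}
 a(\nabla u-v)=M_{11}u+M_{12}v+o(1),\qquad a\nabla v=M_{21}u+M_{22}v+o(1).
\end{equation}
Put $v^\sharp=\nabla u-M_{11}u/a$. If $u$ is bounded and escaping and
$\nabla u=o(1)$, then $v^\sharp=o(1)$ and
\begin{equation}\label{eq:sharp}
 a_k(\nabla v^\sharp-\nabla^2u)_k
 =-M_{11}\Bigl(\frac{a_k}{a_{k+1}}u_{k+1}-u_k\Bigr)=o(1).
\end{equation}

Assume \eqref{eq:sys}. Then $\nabla u-v=o(1)$ and $\nabla v=o(1)$. Since
$|\langle v,\nabla u\rangle|\le\|\nabla v\|\,\|u\|$, it follows that $v=o(1)$,
$\nabla u=o(1)$ and $\|u\|\to1$. The first relation in \eqref{eq:sys} now gives
$a(v^\sharp-v)=o(1)$, and so $a\nabla(v^\sharp-v)=o(1)$. The second relation
and \eqref{eq:sharp} then yield
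\begin{equation}\label{eq:second}
 a\nabla^2u=M_{21}u+o(1).
\end{equation}
By summation by parts,
\[
 \sum_k\overline{u_{k+1}}\,a_k(\nabla^2u)_k
 =-\sum_ka_k|(\nabla u)_k|^2-\sum_k(a_k-a_{k-1})\overline{u_k}(\nabla u)_k .
\]
The left side tends to $M_{21}$ and the last sum tends to zero. Hence
$M_{21}\le0$.

Conversely, let $M_{21}=-\nu^2$ with $\nu\in\R$, and let $u$ be the
normalization of
\[
 \exp\bigl(\ii\nu k\,a_m^{-1/2}\bigr)\,\chi\bigl((k-m)a_m^{-3/4}\bigr).
\]
The product rule gives $\nabla u=o(1)$ and
$\|a_m\nabla^2u+\nu^2u\|=O(a_m^{-1/4})$. The increments of $a_k$ are bounded,
so $a_k/a_m\to1$ uniformly for $m\le k\le m+2a_m^{3/4}$. Thus
\eqref{eq:second} holds. By \eqref{eq:sharp}, the pair $(u,v^\sharp)$ satisfies
\eqref{eq:sys}.
\end{proof}

\subsection{The essential spectrum}

The division into four cases below is the one used in the self-adjoint theory,
see \cite{ST1,ST2}.

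\begin{thm}\label{thm:ess}
Let $J$ satisfy \eqref{eq:class}, and let $X$ and $Y(z)$ be as in \eqref{eq:Y}.
\begin{enumerate}[\upshape (i)]
\item If $\tr X\in\C\setminus[-2,2]$, then $\sigma_{e2}(J)=\emptyset$.
\item If $\tr X\in(-2,2)$, then $\sigma_{e2}(J)=\{z\in\C:\tr Y(z)\in\R\}$.
\item If $\tr X=\pm2$ and $X\neq\pm I$, then
 $\sigma_{e2}(J)=\{z\in\C:\pm\tr Y(z)\in(-\infty,0]\}$.
\item If $X=\pm I$, then $\sigma_{e2}(J)=\{z\in\C:\det Y(z)\in[0,\infty)\}$.
\end{enumerate}
\end{thm}

\begin{proof}
We apply Lemma~\ref{lem:sing}. By \eqref{eq:gauge} with a constant matrix, $X$
and $Y=Y(z)$ may be conjugated simultaneously.

(i) The matrix $X$ has no eigenvalue on the unit circle. By the Fourier
transform, $y\mapsto(y_{k+1}-Xy_k)_k$ is bounded below on $\ell^2(\Z;\C^2)$.
Since $X_k\to X$, the sequence $(X_k)$ is not singular.

(ii) We may take $X=\diag(e^{\ii\psi},e^{-\ii\psi})$ with $0<\psi<\pi$. The
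substitution \eqref{eq:gauge} with $G_k=I+S/a_k$ replaces $Y$ in \eqref{eq:Y}
by $Y+XS-SX$. A suitable $S$ removes the off-diagonal entries and leaves the
diagonal unchanged. By \eqref{eq:trace}, we then have $Y=X\diag(\mu,-\mu)$, so
that $\tr Y=2\ii\mu\sin\psi$. A second substitution, with $G_k=X^k$, leads to
Lemma~\ref{lem:ell} with $M=\diag(\mu,-\mu)$. Finally, $\mu\in\ii\R$ if and
only if $\tr Y\in\R$.

(iii) The substitution $G_k=(-1)^kI$ changes the signs of both $X$ and $Y$. So
we may take $X=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Then
\eqref{eq:trace} says that $Y_{21}=\tr Y$, and Lemma~\ref{lem:par} applies with
$M=Y-\ell X/2$.

(iv) In the same way, we may take $X=I$. By \eqref{eq:trace}, $Y$ has
eigenvalues $\pm\mu$ with $\mu^2=-\det Y$, and Lemma~\ref{lem:ell} applies.
\end{proof}

Let $\Delta=\tr\hat X$ be the discriminant of the periodic matrix. Then
$\tr Y(z)=\tr Y(0)+z\Delta'(0)$. If $\Delta'(0)\ne0$, the essential spectrum is
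a line in case (ii) and a half-line in case (iii). If $\Delta'(0)=0$, it is
either $\C$ or empty in both cases. The plane in \eqref{eq:SS} is therefore
caused by a critical point of the discriminant with critical value in $(-2,2)$.
The next statement contains the second line of \eqref{eq:SS} as the case $q=1$,
$c=0$.

\begin{cor}
Let $0<q\le1$, $c\in\C$ and $\alpha\neq0$. Let $b_n=0$, and let $w_n=n^q+c$ for
odd $n$ and $w_n=\alpha n^q$ for even $n$. Then
\[
 \sigma_{e2}(J)=\begin{cases}
 \C, & |\alpha|=1,\ \alpha\ne\pm1,\ \Re c=0,\\
 \{z:z^2-c^2\in[0,\infty)\}, & \alpha=\pm1,\\
 \emptyset, & \text{otherwise}.
 \end{cases}
\]
\end{cor}

\begin{proof}
Take $p=2$ and $a_k=(2k)^q$, so that $(2k+j)^q=a_k+j\ell/2+o(1)$. Multiplying
the two transfer matrices, we find
\[
 X=-\begin{pmatrix}\alpha&0\\0&1/\alpha\end{pmatrix},\qquad
 Y(z)=\begin{pmatrix}\alpha c&z\\-z&-c/\alpha\end{pmatrix}.
\]
Thus $\tr X\in[-2,2]$ if and only if $|\alpha|=1$. In that case
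$\tr Y(z)=2\ii c\Im\alpha$ and $\det Y(z)=z^2-c^2$.
\end{proof}

\section{The case $|\alpha|>1$}\label{sec:outside}

Following \cite[Sec.~5]{SS}, put $\beta=1/\alpha$ and
$\tilde J(\beta)=\beta J(\alpha)$. The weights of $\tilde J(\beta)$ are
$\tilde w_n=\beta n$ for odd $n$ and $\tilde w_n=n$ for even $n$. In this
section, all quantities from Sections~\ref{sec:model} and~\ref{sec:disc} are
formed with $\beta$ in place of $\alpha$. For non-real $\beta$, we may again
assume $\Im\beta>0$ by \eqref{eq:sym}.

\begin{thm}\label{thm:outside}
Theorems~\ref{thm:global}--\ref{thm:log} hold for $\tilde J(\beta)$ with the
following changes: $\cos Kz$ and $\cos K_0z$ are replaced by $\sin Kz$ and
$\sin K_0z$, the eigenvalues by $\lambda_N=\pi N/K$, the number $2N+1$ by $2N$,
and $m$ by $-\cos(\overline{\beta_0K_0}\,z)/\sin(K_0z)$.
\end{thm}

\begin{proof}
We use periodic instead of antiperiodic functions, and the basis
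\[
 \tilde\phi_{2k+1}=(-1)^ke^{-\ii kt},\qquad
 \tilde\phi_{2k+2}=\ii(-1)^ke^{\ii(k+1)t},\qquad k\ge0 .
\]
By \eqref{eq:Mexp}, $\mathcal M\tilde\phi_n=\tilde w_{n-1}\tilde\phi_{n-1}
+\tilde w_n\tilde\phi_{n+1}$. Hence Proposition~\ref{prop:model} holds for
$\tilde J(\beta)$ with periodic boundary conditions. The prefactor in
\eqref{eq:resT} becomes $-1/(4\sin Kz)$, formulas \eqref{eq:resJ} and
\eqref{eq:QT} keep their form, and \eqref{eq:g} becomes
\[
 g(t,s)=-\frac{1}{4\sin Kz}\,e^{\ii z(\xi(t)-\xi(s)-K\sgn(t-s))}.
\]
The exponential is unchanged, so the proofs of
Theorems~\ref{thm:global}--\ref{thm:basis} apply as they stand. In the proof of
Theorem~\ref{thm:log}, we now have
\[
 g(\pm t,\pm s)=\frac{-\cot K_0z\pm\ii\sgn(t-s)}4+o(1)
\]
and $g(t,-s)+g(-t,s)=m/2+o(1)$ with the new value of $m$. This gives the same
expression for $k_0$.
\end{proof}

For real $\alpha\ne\pm1$, the operator $J(\alpha)$ is self-adjoint with compact
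resolvent. Together with Theorems~\ref{thm:basis} and~\ref{thm:outside}, this
answers the question of \cite{SS} completely.

\begin{cor}
Let $|\alpha|\ne1$. If $\alpha$ is real, the normalized eigenvectors of
$J(\alpha)$ form an orthonormal basis. If $\alpha$ is not real, they do not
form even a basis with parentheses.
\end{cor}

\appendix
\section{The norm of an integral operator}

\begin{lem}\label{lem:V}
For $m\in\C$, let $V_m$ be the operator on $L^2(0,1)$ with the kernel
$m+\sgn(x-y)$. Then $\|V_m\|=1/\arccot|m|$.
\end{lem}

\begin{proof}
By continuity in $m$, we may assume $m\neq0$. The function $h=V_mf$ satisfies
$h'=2f$ and $(h(0),h(1))=(m-1,m+1)\int_0^1f$. So $V_m$ maps $L^2(0,1)$
bijectively onto
\[
 \mathcal D=\{h\in H^1(0,1):(h(0),h(1))\in\C\,(m-1,m+1)\}.
\]
Hence $\|V_m\|=2/\mu$, where $\mu^2>0$ is the minimum of $\|h'\|^2/\|h\|^2$ on
$\mathcal D\setminus\{0\}$. This minimum is the lowest eigenvalue of the
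problem
\[
 -h''=\mu^2h,\qquad h\in\mathcal D,\qquad
 (\overline m+1)h'(1)=(\overline m-1)h'(0).
\]
For $0<\mu<\pi$, the solutions of the differential equation that lie in
$\mathcal D$ are the multiples of $(m-1)\sin\mu(1-x)+(m+1)\sin\mu x$. For this
function, the last boundary condition reads $(|m|^2+1)\cos\mu=|m|^2-1$. This
equation has exactly one root in $(0,\pi)$, namely $\mu=2\arccot|m|$.
\end{proof}

{\footnotesize
\begin{thebibliography}{11}

\bibitem{BM} \textsc{Bordeaux Montrieux, W.} Estimation de r\'esolvante et
construction de quasimode pr\`es du bord du pseudospectre. arXiv:1301.3102.

\bibitem{Ca} \textsc{Carlitz, L.} Some orthogonal polynomials related to
elliptic functions. \emph{Duke Math. J. 27} (1960), 443--459.

\bibitem{DK} \textsc{Davies, E.~B., and Kuijlaars, A.~B.~J.} Spectral
asymptotics of the non-self-adjoint harmonic oscillator. \emph{J. London Math.
Soc. (2) 70} (2004), 420--426.

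\bibitem{DSZ} \textsc{Dencker, N., Sj\"ostrand, J., and Zworski, M.}
Pseudospectra of semiclassical (pseudo-)differential operators. \emph{Comm.
Pure Appl. Math. 57} (2004), 384--415.

\bibitem{EE} \textsc{Edmunds, D.~E., and Evans, W.~D.} \emph{Spectral Theory
and Differential Operators}. Oxford University Press, New York, 1987.

\bibitem{He} \textsc{Henry, R.} Spectral instability of some non-selfadjoint
anharmonic oscillators. arXiv:1301.5192.

\bibitem{JN} \textsc{Janas, J., and Naboko, S.} Spectral analysis of
selfadjoint Jacobi matrices with periodically modulated entries. \emph{J.
Funct. Anal. 191} (2002), 318--342.

\bibitem{SS} \textsc{Siegl, P., and \v Stampach, F.} Spectral analysis of
non-self-adjoint Jacobi operator associated with Jacobian elliptic functions.
\emph{Oper. Matrices 11} (2017), 901--928. arXiv:1603.01052.

\bibitem{Sw} \textsc{\'Swiderski, G.} Spectral properties of some complex
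Jacobi matrices. arXiv:1910.07473.

\bibitem{ST1} \textsc{\'Swiderski, G., and Trojan, B.} About essential spectra
of unbounded Jacobi matrices. arXiv:2006.07959.

\bibitem{ST2} \textsc{\'Swiderski, G., and Trojan, B.} Orthogonal polynomials
with periodically modulated recurrence coefficients in the Jordan block case.
arXiv:2008.07296.

\end{thebibliography}
}

\end{document}
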